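# Domino snakes on virtually free and nilpotent groups: elementary proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubrun and Bitar proved that domino snake problems are decidable on virtually free groups. They also proved that the infinite snake and ouroboros problems are undecidable on nilpotent groups that are not virtually cyclic, once one generator is added. We give simpler proofs of both results. The first proof is self-contained and replaces monadic second-order logic by one monotone iteration on a finite set. The second is a one-paragraph reduction from the square grid. In two supplements we show that the algorithm runs in polynomial time and that the added generator is unnecessary.

## 1. Introduction

### Definitions

Let $G$ be a group with a finite generating set $S$. Without loss of generality $S=S^{-1}$ and $1\notin S$. The Cayley graph joins $g$ to $gs$ for each $s\in S$, and $G$ acts on it by left translation.

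A *tileset* $\Gamma=(A,B)$ consists of a finite set $A$ of tiles and a set $B\subseteq A\times S\times A$ of edges, closed under the reversal $(a,s,b)\mapsto(b,s^{-1},a)$. A *snake* indexed by $I$ is a pair of maps $\omega:I\to G$ and $\zeta:I\to A$ such that $\omega$ is injective and

$$\big(\zeta(i),\ \omega(i)^{-1}\omega(i+1),\ \zeta(i+1)\big)\in B\qquad\text{whenever } i,\,i+1\in I.$$

For fixed $(G,S)$ there are three decision problems with input $\Gamma$.

- **Infinite snake.** Is there a snake with $I=\mathbb Z$?
- **Ouroboros.** Is there a snake with $I=\mathbb Z/n\mathbb Z$ for some $n\ge3$? (As in [2, §7], going out and back along one edge is not a cycle.)
- **Reachability.** Given also $p,q\in G$ as words over $S$, is there a snake with $I=\{0,\dots,n\}$ for some $n$, such that $\omega(0)=p$ and $\omega(n)=q$?

In the *seeded* versions a tile $a_0$ is also given, and we require $\zeta(0)=a_0$.

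**Main Theorem** (Aubrun–Bitar [2]).

**(A)** *If $G$ is virtually free, then all three problems, seeded or not, are decidable for every finite generating set $S$.*

**(B)** *If $G$ is nilpotent, infinite and not virtually $\mathbb Z$, then for every finite generating set $S$ there is $g\in G$ such that the infinite snake and ouroboros problems are undecidable for $(G,S\cup\{g^{\pm1}\})$.*

The remaining theorems of [2], on geodesic and direction-restricted snakes, are already direct finite-automaton arguments. We do not revisit them.

### Previous proofs

In [2], part (A) is proved by expressing the problems in monadic second-order logic. Decidability then comes from the theorem of Muller and Schupp [8], which rests on Rabin's tree theorem. Part (B) is reduced to the case of $\mathbb Z^2$, due to Adleman, Kari, Kari and Reishus [1] and Kari [6]. That reduction uses "snake embeddings" defined by invertible-reversible transducers, together with a characterisation of torsion groups by aperiodicity of a subshift.

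Two other works offer routes to parts of (A).

- Bartholdi and Salo [5] show that a tileset with an infinite snake in a virtually free group has a periodic one. They give a proof by Rabin's theorem and a proof by pumping. This concerns the unseeded infinite snake problem.
- Lehner and Lindorfer [7] use tree decompositions to show that self-avoiding walks on these Cayley graphs form a multiple context-free language.

The recent paper of Barbieri and Bitar [4] quotes the virtually free and nilpotent cases as known, and studies a different variant, the strong directed snake problem. Bartholdi and Salo [5] point out that it is unclear whether snake problems depend on the generating set.

### What is new

1. **A proof of (A) from the definitions** (§2). It treats all six problems at once. It uses no logic, tree automata, grammars or periodicity theorem, and it cites no decidability result.
2. **A one-paragraph proof of (B)** (§3). It needs no transducers or subshifts, because the reduction is the identity map. Its external inputs are those of [2]: the case of $\mathbb Z^2$ and textbook facts on nilpotent groups.
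3. **Two strengthenings** (§§4–5), which to our knowledge are new and which are not needed for the Main Theorem. The problems in (A) are solvable in polynomial time. The problems in (B) are undecidable for every finite generating set of every group containing $\mathbb Z^2$.

Encoding a snake by arrows with unique predecessors is an idea from [2]. The iteration in §2.3 follows the familiar pattern of emptiness tests for tree automata and for tilings of free groups (compare [9]).

## 2. Proof of (A)

It suffices to treat the seeded problems, since we can try every seed. Reachability with $p=q$ is trivial, so assume $p\ne q$.

### 2.1 Snakes are solutions of local rules

An *arrow* is a pair $(g,(a,s,b))\in G\times B$. It *leaves* the vertex $g$ with tile $a$ and *enters* the vertex $gs$ with tile $b$. These two vertices are its *ends*. There are finitely many arrows at each vertex.

A *rule* at a vertex $v$ is a list of permitted sets of arrows at $v$. A set $M$ of arrows *obeys* the rule if its arrows at $v$ form a permitted set. The *standard rule* at $v$ permits:

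- the empty set;
- any pair of arrows $u\to v$ and $v\to u'$ with $u\neq u'$ that have the same tile at $v$.

Impose the standard rule everywhere, with the following exceptions.

| Problem | Exceptional rules | Sets $M$ considered |
|---|---|---|
| (a) infinite snake | at $1$: exactly two arrows, both leaving with tile $a_0$ | all |
| (b) ouroboros | at $1$: a standard pair with tile $a_0$ | finite |
| (c) reachability | at $p$: exactly one arrow, leaving with tile $a_0$; at $q$: exactly one arrow, entering | finite |

From now on, in cases (b) and (c), "set of arrows" means "finite set of arrows".

**Lemma 1.** *The required snake exists if and only if some set of arrows obeys all the rules.*

*Proof.* Given a snake, take its steps as arrows. In (a) and (b), first translate it so that $\omega(0)=1$. In (a), also reverse the steps of its negative half. The resulting set obeys the rules.

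Conversely, let $M$ obey the rules. Start at $v_0=1$, or at $v_0=p$ in case (c), and follow arrows of $M$ to obtain a walk $v_0,v_1,\dots$. Consecutive arrows agree on the tile between them. At most one arrow of $M$ enters any vertex, so $v_i=v_j$ with $0<i<j$ implies $v_{i-1}=v_{j-1}$. Hence the first repetition, if there is one, is a return to $v_0$.

(a) No arrow enters $1$, so the two walks leaving $1$ are injective. They never stop. They do not meet again: tracing back from a common vertex would show that they have the same first arrow, or that one of them enters $1$. Reversing one walk gives a bi-infinite snake.

(b) The walk never stops and $M$ is finite, so it returns to $1$. The cycle has length at least $3$, because $1\notin S$ and $u\ne u'$ in a standard pair.

(c) No arrow enters $p$, so the walk is injective. It stops because $M$ is finite, and it can stop only at $q$. ∎

The set $M$ may contain other components, and they do no harm. So we never need to keep track of connectivity.

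### 2.2 Gluing

For $V\subseteq G$, let $\partial V$ be the set of all arrows with exactly one end in $V$. Given rules at the vertices of $V$, define its *trace* by

$$\operatorname{tr}(V)=\{\,M\cap\partial V : M\text{ obeys the rules at all vertices of }V\,\}.$$

The trace of a finite set is computable by exhaustive search. By Lemma 1, our task is to decide whether $\operatorname{tr}(G)$ is nonempty.

**Lemma 2.** *Let $V=V_1\sqcup\dots\sqcup V_k$. Then $\operatorname{tr}(V)$ consists of the sets $(N_1\cup\dots\cup N_k)\cap\partial V$, where $N_i\in\operatorname{tr}(V_i)$ and $N_i,N_j$ agree on $\partial V_i\cap\partial V_j$ for all $i,j$.*

*Proof.* Note that $\partial V\subseteq\bigcup_i\partial V_i$. Given $M$ obeying the rules on $V$, take $N_i=M\cap\partial V_i$.

Conversely, given the $N_i$, choose $M_i$ obeying the rules on $V_i$ with $M_i\cap\partial V_i=N_i$. Discard from $M_i$ all arrows with no end in $V_i$. If an arrow of $M_j$ has an end in $V_i$ with $i\ne j$, then it lies in $\partial V_i\cap\partial V_j$. It therefore belongs to $N_j$, hence to $N_i$, hence to $M_i$. So $M=\bigcup_j M_j$ and $M_i$ have the same arrows at each vertex of $V_i$. Thus $M$ obeys the rules on $V$, and $M\cap\partial V_i=N_i$ for all $i$. ∎

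### 2.3 Computing traces

Let $F\le G$ be a free subgroup of finite index. It is finitely generated; let $X$ consist of a free basis and its inverses. Fix a finite set $T$ of right coset representatives.

Each element of $G$ is uniquely $ft$, with $f$ a reduced word over $X$ and $t\in T$. Call $|f|$ its *depth*. We compute in the Cayley graph using the finite table of identities $ts=ut'$, where $t,t'\in T$, $s\in S$ and $u\in F$. Let $r$ bound the lengths of the words $u$ in this table.

For a reduced word $w$, define the *cone*

$$C_w=\{ft : f\text{ begins with }w,\ t\in T\}.$$

The cone of the empty word is $G$, and

$$C_w=wT\ \sqcup\bigsqcup_{x\in X,\ wx\text{ reduced}}C_{wx},\qquad\text{where } C_{wx}=wC_x. \tag{1}$$

For $x\in X$, the boundary $\partial C_x$ is finite and computable. Indeed, suppose an arrow from $ft$ to $fut'$ lies in $\partial C_x$. In the Cayley tree of $F$, the path from $f$ to $fu$ has length at most $r$ and crosses the edge $\{1,x\}$. So both ends of the arrow have depth at most $r$.

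**Lemma 3.** *For each $x\in X$, the trace $R(x)$ of $C_x$ under the standard rule is computable.*

*Proof.* Put $\kappa=2$ in case (a), and $\kappa=0$ in cases (b) and (c). Let $R_n(x)$ be the trace of $C_x$ when vertices of depth at most $n$ have the standard rule and deeper vertices have the rule "at most $\kappa$ arrows". Write $R_n=(R_n(x))_{x\in X}$.

All vertices of $C_x$ have positive depth. So $R_0(x)$ is the family of subsets of $\partial C_x$ with at most $\kappa$ arrows at each vertex of $C_x$.

Apply Lemma 2 to the partition

$$C_x=xT\ \sqcup\bigsqcup_{y\ne x^{-1}}xC_y.$$

It gives $R_{n+1}(x)$ from the standard trace of the finite set $xT$ and the translates $xR_n(y)$. Hence $R_{n+1}=\Phi(R_n)$ for a computable map $\Phi$ that does not depend on $n$.

As $n$ grows, the rules become stricter if $\kappa=2$ and looser if $\kappa=0$. So $(R_n)$ is a monotone sequence in a finite ordered set. Iterate until $R_{m+1}=R_m$; the sequence is constant from then on. We claim that $R_m(x)=R(x)$.

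If $\kappa=0$, then $R(x)=\bigcup_nR_n(x)$, because a finite set of arrows has bounded depth.

If $\kappa=2$, then $R(x)=\bigcap_nR_n(x)$. The inclusion $\subseteq$ is clear. For the converse, let $N\in R_n(x)$ be witnessed by $M_n$ for every $n$. By a diagonal argument, pass to a subsequence along which each arrow is eventually present or eventually absent. The limit $M$ obeys the standard rule at every vertex of $C_x$, and $M\cap\partial C_x=N$. ∎

Now restore the exceptional rules. Let $W$ be the set of reduced words $w$ such that $C_w$ contains an exceptional vertex. It consists of the prefixes of at most two known words.

Compute $\operatorname{tr}(C_w)$ for $w\in W$, longest words first, by applying Lemma 2 to (1). The traces of all the pieces are available:

- $wT$ is finite;
- if $wx\in W$, then $\operatorname{tr}(C_{wx})$ has already been computed;
- otherwise $\operatorname{tr}(C_{wx})=wR(x)$.

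The empty word yields $\operatorname{tr}(G)$. This proves (A). ∎

## 3. Proof of (B)

As in [2], we start from the following published result.

**Grid theorem** ([1, 6]). *The infinite snake and ouroboros problems are undecidable for $\mathbb Z^2$ with its standard generators.*

Those papers use Wang tiles. A set of Wang tiles is a tileset in our sense: put $(a,s,b)\in B$ when $b$ matches $a$ in direction $s$.

We also use two textbook facts [10, §5.2].

- (N1) An infinite finitely generated nilpotent group has a central element of infinite order.
- (N2) A nilpotent group generated by finitely many elements of finite order is finite.

*Proof of (B).* By (N1), choose a central element $g$ of infinite order. The nilpotent group $G/\langle g\rangle$ is infinite, since $G$ is not virtually $\mathbb Z$. By (N2), some **generator** $s\in S$ has infinite order in this quotient. The elements $s$ and $g$ commute, and $s^ig^j=1$ forces $i=0$ and then $j=0$. So $s,g$ is a basis of a subgroup isomorphic to $\mathbb Z^2$. Given a tileset for the grid, read its labels as $s^{\pm1}$ and $g^{\pm1}$. Each of its snakes in $G$ stays in one left coset of $\langle s,g\rangle$, so its snakes in $G$ are exactly the translates of its snakes in the grid. The grid theorem now gives (B). ∎

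This also recovers the corollary in [2] on virtually nilpotent groups. If such a group is finitely generated, infinite and not virtually $\mathbb Z$, apply the argument to a nilpotent subgroup of finite index. We obtain a subgroup $\mathbb Z^2$, and both problems are undecidable for any finite generating set containing a basis of it.

The proof of the Main Theorem is complete. The next two sections go beyond it.

## 4. Supplement: polynomial time

**Theorem 4.** *For a fixed virtually free $(G,S)$, all the problems in (A) are solvable in polynomial time.*

*Proof.* We analyse the algorithm of §2. All constants depend only on $G,S,X,T$.

Every set $V\neq G$ whose trace is used is an $F$-translate of $T$ or of some $C_x$. So $\partial V$ has $O(|B|)$ arrows, and these touch $O(1)$ vertices. Every rule we use permits at most two arrows at a vertex. Hence each member of a trace has $O(1)$ arrows, and there are only polynomially many candidates for membership in a trace.

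It follows that the monotone iteration of Lemma 3 stops after polynomially many rounds. Each use of Lemma 2 involves at most $|X|+1$ pieces, so it examines polynomially many tuples. The trace of $wT$ is found by examining sets of at most $2|T|$ arrows at its vertices. Finally, $|W|$ is at most linear in the input length, and there are $|A|$ seeds to try. ∎

## 5. Supplement: no added generator is needed

**Theorem 5.** *If a finitely generated group $G$ contains $\mathbb Z^2$, then the infinite snake and ouroboros problems, seeded or not, are undecidable for every finite generating set $S$.*

By §3, this covers every finitely generated virtually nilpotent group that is not virtually cyclic. It also covers the other class treated in [2]: groups with a central element $g$ of infinite order such that $G/\langle g\rangle$ is not a torsion group. There, $g$ and any element of infinite order modulo $\langle g\rangle$ generate $\mathbb Z^2$.

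The Cayley graph may have degree three, so it need not contain a subdivided square grid. We therefore represent each grid vertex by a cycle. Below, all paths and adjacencies are in the Cayley graph of $(G,S)$, and "disjoint" means vertex-disjoint.

**Lemma 6.** *There are a subgroup $\Lambda\cong\mathbb Z^2$ with basis $\alpha,\beta$, a simple cycle $Q$ through $1$, and simple paths $P_\delta$ from $Q$ to $\delta Q$ for $\delta\in\{\alpha,\beta\}$, such that:*

- *the* rings *$\lambda Q$, for $\lambda\in\Lambda$, are pairwise disjoint;*
- *the* bridges *$\lambda P_\delta$ are pairwise disjoint, and meet the rings only at their endpoints.*

*Proof.* The first step is Babai's contraction argument [3]. Let $H\le G$ be isomorphic to $\mathbb Z^2$. Choose a finite connected set $K$ containing $1$ and a basis of $H$. Then $Y=HK$ is connected.

Let $D\subseteq Y$ be a maximal connected set with at most one point in each coset $Hg$. It exists because such sets have at most $|K|$ points. The translates $hD$, for $h\in H$, are pairwise disjoint. They cover $Y$: otherwise some $v\in Y\setminus HD$ is adjacent to some $hD$, and we could add $h^{-1}v$ to $D$.

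Since $Y$ is connected, the elements $h\in H$ with $hD$ adjacent to $D$ generate $H$. So two of them, $y$ and $z$, are linearly independent. The blocks $D_{i,j}=y^iz^jD$ are disjoint and connected, and $D_{i,j}$ is adjacent to both $D_{i+1,j}$ and $D_{i,j+1}$.

Go around the eight blocks surrounding $D_{0,0}$. Choose an edge between each two consecutive blocks, and inside each block join the two chosen endpoints by a simple path. This gives a simple cycle $Q$ that meets all eight blocks. Put $\alpha=y^3$, $\beta=z^3$ and $\Lambda=\langle\alpha,\beta\rangle$. Distinct rings lie in disjoint sets of blocks.

Let $P_\alpha$ be a shortest path from $Q$ to $\alpha Q$ inside $D_{1,0}\cup D_{2,0}$. Let $P_\beta$ be a shortest path from $Q$ to $\beta Q$ inside $D_{0,1}\cup D_{0,2}$. By minimality, the interior of $P_\delta$ avoids $Q$ and $\delta Q$, and no other ring meets its two blocks. Distinct bridges lie in disjoint pairs of blocks.

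Finally, pick $c\in Q$, translate all rings and bridges by $c^{-1}$, and replace $\alpha,\beta$ by $c^{-1}\alpha c,\ c^{-1}\beta c$. Now $1\in Q$. ∎

*Proof of Theorem 5.* It suffices to treat the unseeded problems, since an algorithm for a seeded problem could be run on every seed. We reduce from the grid. In the spirit of the motif construction of [1], each step is replaced by a bounded piece of snake.

For $\delta\in\{\alpha,\beta\}$, a *$\delta$-route* is a simple path from $1$ to $\delta$ using only edges of $Q$, $P_\delta$ and $\delta Q$. There are finitely many $\delta$-routes, and each contains $P_\delta$.

Let $\Gamma$ be a tileset for the grid $\Lambda$, with labels $\alpha^{\pm1},\beta^{\pm1}$. Build a tileset $\Gamma'$ for $(G,S)$ as follows.

1. Keep the tiles of $\Gamma$, which we call *old*, and discard its edges.
2. For each edge $(a,\delta,b)$ of $\Gamma$ with $\delta\in\{\alpha,\beta\}$, and each $\delta$-route, insert a chain of edges from $a$ to $b$. The chain carries the labels of the route and has its own new intermediate tiles.
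3. Add the reverses of all inserted edges.

This construction is computable. We show that it preserves the answers to both problems.

*From $\Gamma$ to $\Gamma'$.* Take an infinite snake or an ouroboros of $\Gamma$, with positions $\lambda_i$. Replace each step by the corresponding bridge. On the ring $\lambda_iQ$, the incoming and outgoing bridges end at distinct vertices. One of the two arcs between these vertices contains $\lambda_i$; join the bridges by that arc.

Each ring and each bridge is used at most once, so we obtain a simple bi-infinite path or a simple cycle. Its portion from $\lambda_i$ to $\lambda_{i+1}$ is a translate of a route, traversed forwards or backwards. The corresponding chain of $\Gamma'$ tiles this portion.

*From $\Gamma'$ to $\Gamma$.* An infinite snake or ouroboros of $\Gamma'$ never follows an edge by its reverse, by injectivity. A new tile has only two outgoing edges, one in each direction along its chain. So the snake is a concatenation of whole chains, each traversed forwards or backwards.

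Keep only the positions that carry old tiles, and translate one of them to $1$. These positions are distinct points of $\Lambda$, and each step between consecutive ones is allowed by $\Gamma$. Thus an infinite snake gives an infinite snake.

For an ouroboros we must check that at least three positions remain. There cannot be just one, since no route is closed. If there were exactly two, they would be $\lambda$ and $\lambda\delta$ for some $\delta\in\{\alpha,\beta\}$. Both portions of the cycle between them would then contain the bridge $\lambda P_\delta$. This is impossible, since a simple cycle of length at least three uses no edge twice.

The grid theorem now gives the result. ∎
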